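\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{ex}[Theorem]{Example}

\def\core{\operatorname{core}}
\def\Ass{\operatorname{Ass}}
\def\supp{\operatorname{supp}}
\def\NN{{\mathbb N}}
\def\a{{\mathbf a}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\G{{\Gamma}}

\begin{document}

\title[Remainders and associated primes]{Remainders of monomials and associated primes of powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hien, Lam and Trung characterized the saturation and the embedded associated primes of every power of an edge ideal by matching conditions on weighted graphs. We give a short proof of this characterization which rests on one exchange lemma for products of edges and quotes no theorem of matching theory. The same lemma yields the classification of the associated primes of the second and third powers.
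\end{abstract}

\maketitle

\section*{Introduction}

Throughout this paper, $\G$ is a simple graph with vertex set $V=\{1,\ldots,n\}$, and $R=k[x_1,\ldots,x_n]$ is a polynomial ring over a field. We identify an edge $\{i,j\}$ with the monomial $x_ix_j$. The edges then generate the {\em edge ideal} $I$ of $\G$. For $F\subseteq V$ we put $P_F=(x_i\mid i\in F)$. \smallskip

Our goal is a simple proof of the main theorem of Hien, Lam and Trung \cite{HLT}, which has two parts. The first \cite[Theorem 2.1]{HLT} determines the monomials which lie in the saturation of $I^t$ but not in $I^t$. The second \cite[Theorem 2.4]{HLT} determines the vertex covers $F$ for which $P_F$ is an embedded associated prime of $I^t$. We prove both parts for all graphs and all $t\ge 1$ (see Theorems \ref{monomial} and \ref{associated}). \smallskip

The difficulty lies in the second part. Its proof in \cite{HLT} quotes a result of Chen, Morey and Sung on sums of ideals \cite[Lemma 2.1]{CMS} and the persistence theorem $\Ass(I^t)\subseteq\Ass(I^{t+1})$ of Mart\'inez-Bernal, Morey and Villarreal \cite[Theorem 2.15]{MMV}. The latter is proved by replacing a monomial with a parallelization of $\G$, applying the Tutte--Berge formula, and following the odd components when an edge is duplicated. Later work gives finer information by heavier means. Lam and Trung \cite{LT} described $\Ass(I^t)$ by ear decompositions, using theorems of Gallai and Lov\'asz on factor-critical graphs. Wang and Lu \cite{WL} recently obtained persistence from a formula for the depth of $R/I^t$, whose proof uses simplicial homology and ear decompositions. \smallskip

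Our idea is to look at what is left of a monomial after dividing it by as many edges as possible. Such a {\em remainder} is not divisible by any edge. We show that a variable of a remainder can be moved to any adjacent vertex which occurs in some remainder (see Lemma \ref{move}). Two moves identify an edge which carries a given socle monomial of $R/I^t$ to one of $R/I^{t+1}$ (see Proposition \ref{edge} and Corollary \ref{raise}). This replaces the Tutte--Berge formula, the parallelizations and the analysis of odd components. Both parts of the theorem then follow from one counting identity (see Lemma \ref{count}). The whole proof is in Sections 1 and 2, and it assumes only basic facts on monomial ideals. \smallskip

Several ingredients are known. Lemma \ref{move} is an instance of the exchange property of the matching matroid of Edmonds and Fulkerson \cite{EF}. We prove it by comparing two matchings with the largest overlap, a device taken from the proof of the Tutte--Berge formula in \cite[Section 24.1]{Sch}. The set $D(f)$ below comes from the Gallai--Edmonds structure theorem \cite{LP}, from which Proposition \ref{edge} could also be deduced, and observation \eqref{neighbor} appears in \cite[Section 3]{HV}. Multiplication of a socle monomial by an edge is used in \cite{CMS}, \cite{MMV} and \cite{HLT}. Our contribution is the argument by two moves, which makes min-max formulas and structure theorems unnecessary. \smallskip

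Finally, in Section 3 we apply Lemma \ref{move} to a reduction of Lam and Trung. This recovers the classification of $\Ass(I^3)$ without the list of saturating weighted graphs used in \cite{HLT} (see Theorem \ref{small}). It also gives short proofs of the description of the stable set and of the degree bound found there.

\section{Remainders of monomials}

The aim of this section is to pass from the socle of one power of an edge ideal to the socle of the next. \smallskip

For a monomial $f$, let $\nu(f)$ be the largest number of edges, repetitions allowed, whose product divides $f$. Thus $f\in I^t$ if and only if $\nu(f)\ge t$. If
$$f=r\,e_1\cdots e_s,$$
where $e_1,\ldots,e_s$ are edges and $s=\nu(f)$, we call $r$ a {\em remainder} of $f$. All remainders of $f$ have the same degree, and none is divisible by an edge. Let $D(f)$ be the set of vertices $j$ such that $x_j$ divides some remainder of $f$. Equivalently, $x_j\mid f$ and $\nu(f/x_j)=\nu(f)$. \smallskip

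If a product of edges divides $x_if$ but not $f$, then one of these edges has the form $x_ix_j$, and the product of the others divides $f/x_j$. Conversely, a product of edges dividing $f/x_j$, multiplied by an edge $x_ix_j$, divides $x_if$. Therefore
\begin{gather}
\nu(f)\le\nu(x_if)\le\nu(f)+1, \label{step}\\
\nu(x_if)>\nu(f)\ \Longleftrightarrow\ i \text{ has a neighbor in } D(f). \label{neighbor}
\end{gather}

\begin{lem}\label{move}
Let $x_pg$ be a remainder of $f$, and let $u\in D(f)$ be adjacent to $p$. Then $x_ug$ is a remainder of $f$.
\end{lem}

\begin{proof}
Write $f=x_pg\,e_1\cdots e_s$ with $s=\nu(f)$. Since $u\in D(f)$, there is also a factorization $f=x_uh\,e'_1\cdots e'_s$ with edges $e'_1,\ldots,e'_s$. Choose it so that the two lists of edges have as many terms in common as possible, counted with multiplicity. Cancelling the common terms and renumbering, we get
$$x_pg\,e_1\cdots e_m=x_uh\,e'_1\cdots e'_m.$$

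Suppose that a variable $x_i$ divides both $h$ and one of $e_1,\ldots,e_m$, say $e_1=x_ix_j$. The remainder $x_uh$ is not divisible by $e_1$, so it is not divisible by $x_j$. Hence $x_j$ divides one of $e'_1,\ldots,e'_m$, say $e'_1=x_jx_l$. Rewriting $h\,e'_1$ as $(hx_l/x_i)\,e_1$ gives a factorization with one more common term, a contradiction.

So $h$ is coprime to $e_1\cdots e_m$. It is also coprime to $x_p$, because the edge $x_ux_p$ does not divide $x_uh$. Thus $h$ divides $g$. Since their degrees are equal, $h=g$.
\end{proof}

\begin{prop}\label{edge}
If $u,v\in D(f)$ are adjacent, then $\nu(x_ux_vf)=\nu(f)+1$.
\end{prop}

\begin{proof}
Put $s=\nu(f)$. Clearly $\nu(x_ux_vf)\ge s+1$. Suppose that a product of $s+2$ edges divides $x_ux_vf$. By \eqref{step} it divides neither $x_vf$ nor $x_uf$, so it involves both $x_u$ and $x_v$. None of the edges is $x_ux_v$, since $\nu(f)<s+1$. Hence two of them are $x_ux_p$ and $x_vx_q$, where possibly $p=q$. Dividing $f$ by the other $s$ edges leaves a remainder of the form $x_px_qg$. By Lemma \ref{move}, the moves
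$$x_px_qg\ \longrightarrow\ x_ux_qg\ \longrightarrow\ x_ux_vg$$
produce remainders of $f$. The last one is divisible by an edge, a contradiction.
\end{proof}

Let $\supp(f)$ be the set of vertices $i$ with $x_i\mid f$. For a non-empty set $C\subseteq V$, we call $f$ a {\em socle monomial on $C$} if $\supp(f)\subseteq C$ and $\nu(x_if)>\nu(f)$ for all $i\in C$.

\begin{cor}\label{raise}
If $f$ is a socle monomial on $C$, then there is a socle monomial $g$ on $C$ with $\nu(g)=\nu(f)+1$.
\end{cor}

\begin{proof}
By \eqref{neighbor}, every vertex of $C$ has a neighbor in $D(f)\subseteq C$. Hence $D(f)$ contains a vertex $u$, and then also a neighbor $v$ of $u$. Put $g=x_ux_vf$. Then $\nu(g)=\nu(f)+1$ by Proposition \ref{edge}, and $\nu(x_ig)\ge\nu(x_if)+1>\nu(g)$ for all $i\in C$.
\end{proof}

\begin{ex}
{\rm The choice of the edge matters. Let $\G$ consist of three disjoint triangles and a vertex $v$ joined to one vertex of each. The product $f$ of the ten variables has $\nu(f)=4$ and $D(f)=V\setminus\{v\}$, so it is a socle monomial on $V$. If $u$ is adjacent to $v$, then $x_ux_vf$ is a product of six edges and is not a socle monomial.}
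\end{ex}

\section{Saturation and embedded primes}

In this section we prove the main theorem. For $U\subseteq V$, let $\G_U$ be the subgraph induced on $U$, let $N(U)$ be the set of vertices having a neighbor in $U$, and let $N[U]=U\cup N(U)$. We put $x_U=\prod_{i\in U}x_i$. For a monomial $f=x^\a$, $\a\in\NN^n$, we put $f_U=\prod_{i\in U}x_i^{a_i}$.

\begin{lem}\label{count}
Let $G\subseteq V$ be a set which contains no edge. For every monomial $f$ and every $m\ge\deg f$,
$$\nu(x_G^mf)=\deg f_{N(G)}+\nu(f_{V\setminus N[G]}).$$
\end{lem}

\begin{proof}
The sets $G$ and $N(G)$ are disjoint, and every edge either meets $N(G)$ or lies in $V\setminus N[G]$. So a product of edges dividing $x_G^mf$ has at most $\deg f_{N(G)}$ edges of the first kind and at most $\nu(f_{V\setminus N[G]})$ of the second. Both bounds are attained at once, because each variable of $f_{N(G)}$, counted with multiplicity, can be paired with an adjacent variable of $x_G^m$.
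\end{proof}

We recall the notation of \cite{HLT}. For $\a\in\NN^n$ let $V_\a=\supp(x^\a)$. The {\em weighted graph} $\G_\a$ is the graph $\G_{V_\a}$ with weight $a_i$ on the vertex $i$. Its matching number $\nu(\G_\a)$ is the largest length of a list of edges which uses each vertex $i$ at most $a_i$ times. In other words, $\nu(\G_\a)=\nu(x^\a)$. For $i\in V$ put $N_\a(i)=N(i)\cap V_\a$ and $\deg_\a(i)=\sum_{j\in N_\a(i)}a_j$. Deleting the vertices of $N_\a(i)$ from $\G_\a$ gives the weighted graph $\G_\a-N_\a(i)$. Both parts of the theorem involve the inequality
\begin{equation}\label{ineq}
\nu(\G_\a-N_\a(i))\ge t-\deg_\a(i).
\end{equation}
The {\em saturation} of $I^t$ is $\widetilde{I^t}=\bigcup_{m\ge1}(I^t:\mm^m)$, where $\mm=P_V$.

\begin{Theorem}\label{monomial} \cite[Theorem 2.1]{HLT}
A monomial $x^\a$ lies in $\widetilde{I^t}\setminus I^t$ if and only if $\nu(\G_\a)<t$ and \eqref{ineq} holds for every $i\in V$.
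\end{Theorem}

\begin{proof}
Put $f=x^\a$. Then $f\notin I^t$ means $\nu(\G_\a)<t$, and $f\in\widetilde{I^t}$ means $\nu(x_i^mf)\ge t$ for all $i\in V$ and $m\gg0$. No edge of $\G_\a-N_\a(i)$ contains $i$, so Lemma \ref{count} with $G=\{i\}$ gives
$\nu(x_i^mf)=\deg_\a(i)+\nu(\G_\a-N_\a(i))$ for $m\gg0$.
\end{proof}

Every associated prime of $I^t$ is $P_F$ for some cover $F$ of $\G$, and the minimal ones come from the minimal covers. Moreover, $P_F$ is associated to $I^t$ if and only if $P_F=I^t:g$ for some monomial $g$ (see e.g.\ \cite[Section 1.3]{HH1}). \smallskip

For a cover $F$, let $\core(F)$ be the set of vertices of $F$ whose neighbors all lie in $F$. Then $N[U]\subseteq F$ if and only if $U\subseteq\core(F)$. Also, for $i\in F$, the set $F\setminus\{i\}$ is a cover if and only if $i\in\core(F)$. Hence $F$ is minimal among the covers containing $N[U]$ if and only if
\begin{equation}\label{cover}
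U\subseteq\core(F)\subseteq N[U].
\end{equation}

\begin{prop}\label{core}
Let $F$ be a cover with $C=\core(F)\ne\emptyset$, and let $J$ be the edge ideal of $\G_C$ in $k[x_i\mid i\in C]$. The following conditions are equivalent:\par
{\rm (i)} $P_F$ is an associated prime of $I^t$,\par
{\rm (ii)} there is a socle monomial $f$ on $C$ with $\nu(f)<t$,\par
{\rm (iii)} $\widetilde{J^t}\ne J^t$.
\end{prop}

\begin{proof}
Condition (iii) says that $J^t:\nn\ne J^t$, where $\nn=(x_i\mid i\in C)$. By \eqref{step}, this means that there is a socle monomial $f$ on $C$ with $\nu(f)=t-1$. So (ii) implies (iii) by repeated use of Corollary \ref{raise}.

For the other implications we apply Lemma \ref{count} to $G=V\setminus F$. This set contains no edge, $N(G)=F\setminus C$, and $V\setminus N[G]=C$.

Assume (iii). Take $f$ as above and $m>\deg f$. By Lemma \ref{count}, $\nu(x_ix_G^mf)=t$ for all $i\in F$, while $\nu(x_G^{m+l}f)=t-1$ for all $l\ge0$. Every monomial outside $P_F$ divides a power of $x_G$. Hence $I^t:x_G^mf=P_F$, which gives (i).

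Assume (i), say $P_F=I^t:g$. For all $i\in C$ and all $m$ we have $x_G^mg\notin I^t$ and $x_ix_G^mg\in I^t$. For $m\gg0$, Lemma \ref{count} turns this into
$$\deg g_{F\setminus C}+\nu(g_C)<t\le\deg g_{F\setminus C}+\nu(x_ig_C).$$
So $f=g_C$ satisfies (ii).
\end{proof}

Following \cite{HLT}, we say that $\G_\a$ is {\em $t$-saturating} if $\nu(\G_\a)<t$ and \eqref{ineq} holds for every $i\in V_\a$.

\begin{Theorem}\label{associated} \cite[Theorem 2.4]{HLT}
Suppose that the cover $F$ has non-empty core. Then $P_F$ is an embedded associated prime of $I^t$ if and only if there is $\a\in\NN^n$ with the following properties:\par
{\rm (i)} $F$ is minimal among the covers containing $N[V_\a]$,\par
{\rm (ii)} $\G_\a$ is $t$-saturating, and \eqref{ineq} holds for every $i\in\core(F)\setminus V_\a$.
\end{Theorem}

\begin{proof}
Put $C=\core(F)$. Since $C\ne\emptyset$, the prime $P_F$ is not minimal over $I^t$. By Proposition \ref{core} and by Theorem \ref{monomial} applied to $\G_C$, it is associated to $I^t$ if and only if some $\a$ with $V_\a\subseteq C$ satisfies (ii). Now (ii) forces $C\subseteq N[V_\a]$, because for a vertex $i$ with $N_\a(i)=\emptyset$ the inequality \eqref{ineq} reads $\nu(\G_\a)\ge t$. So in the presence of (ii), the condition $V_\a\subseteq C$ is equivalent to (i) by \eqref{cover}.
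\end{proof}

\noindent{\em Remark}. Theorem \ref{associated} in turn implies Corollary \ref{raise}, so every proof of it has to supply this step. Indeed, let $f$ be a socle monomial on $C$ and $t=\nu(f)+2$. Consider the disjoint union of $\G_C$ and an edge $\{y,z\}$, with edge ideal $L$. The cover $F=C\cup\{y\}$ has core $C$, and $L^t:x_yx_z^2f=P_F$. Theorems \ref{associated} and \ref{monomial} then give $\widetilde{J^t}\ne J^t$ for the edge ideal $J$ of $\G_C$.

\section{Critical monomials and small powers}

In this section we recover the principal applications in \cite{HLT}. We call a monomial $f$ {\em critical} if $D(f)=\supp(f)$ and $\G_{\supp(f)}$ has no isolated vertex. In particular, $1$ is critical. These monomials correspond to the matching-critical weighted graphs without isolated vertices of Lam and Trung, and the next reduction is essentially theirs \cite[Sections 1 and 2]{LT}.

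\begin{prop}\label{critical}
Let $F$ be a cover. Then $P_F$ is an associated prime of $I^t$ if and only if $F$ is minimal among the covers containing $N[\supp(f)]$ for some critical monomial $f$ with $\nu(f)<t$.
\end{prop}

\begin{proof}
Put $C=\core(F)$. If $C=\emptyset$, then $F$ is a minimal cover and both conditions hold, with $f=1$. Let $C\ne\emptyset$. If $f$ is as in the statement, then by \eqref{cover} we have $\supp(f)\subseteq C$, and every vertex of $C$ has a neighbor in $\supp(f)=D(f)$. By \eqref{neighbor}, $f$ is a socle monomial on $C$, and Proposition \ref{core} applies.

Conversely, let $P_F$ be associated to $I^t$. Choose a socle monomial $f$ on $C$ with $\nu(f)$ least, so that $\nu(f)<t$. If $j\in\supp(f)\setminus D(f)$, then
$$\nu(x_if/x_j)\ge\nu(x_if)-1=\nu(f)>\nu(f/x_j)$$
for all $i\in C$, contrary to the choice of $f$. Hence $D(f)=\supp(f)$. By \eqref{neighbor}, every vertex of $C$ has a neighbor in this set. So $f$ is critical and $U=\supp(f)$ satisfies \eqref{cover}.
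\end{proof}

The next statement is a form of Gallai's lemma (see \cite{LP}).

\begin{lem}\label{component}
Let $K$ be the vertex set of a connected component of $\G_{D(f)}$ which has an edge.\par
{\rm (i)} $\deg r_K\le1$ for every remainder $r$ of $f$.\par
{\rm (ii)} If $f$ is critical, then $f_K/x_j$ is a product of edges for every $j\in K$, and $\G_K$ has an odd cycle.
\end{lem}

\begin{proof}
(i) Suppose that $r=x_px_qg$ with $p,q\in K$. By Lemma \ref{move} we can move $x_p$ along a path in $\G_K$ to a neighbor of $q$. This gives a remainder divisible by an edge, which is impossible.

(ii) Let $j\in K$ and take a remainder $r$ divisible by $x_j$. Then $r_K=x_j$ by (i). Since $K$ is a component of $\G_{\supp(f)}$, it follows that $f_K/x_j$ is a product of edges. If $\G_K$ had a bipartition $X\cup Y$, then $\deg f_X-\deg f_Y$ would equal $1$ (take $j\in X$) and also $-1$ (take $j\in Y$).
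\end{proof}

Part (i) of the following theorem is due to Terai and Trung \cite{TT}, and for $F=V$ also to Herzog and Hibi \cite{HH2}. Part (ii) is \cite[Theorem 4.4]{HLT}.

\begin{Theorem}\label{small}
Let $F$ be a cover and $t\in\{2,3\}$. Then $P_F$ is an associated prime of $I^t$ if and only if $F$ is minimal among the covers containing $N[U]$, where $U$ is empty or is the vertex set of one of the following subgraphs:\par
{\rm (i)} for $t=2$, a triangle;\par
{\rm (ii)} for $t=3$, a triangle, a triangle with a pendant edge, two triangles with exactly one common vertex, a pentagon, or two disjoint triangles joined by no edge of $\G$.
\end{Theorem}

\begin{proof}
We use Proposition \ref{critical}. Given a subgraph in the list, let $f$ be the product of its variables, where the vertex common to the triangle and the pendant edge is taken twice. For two disjoint triangles, $\nu(f)=\nu(f/x_j)=2$ for all $j\in U$. In the other cases $\deg f\le2t-1$, and every $f/x_j$ is a product of edges. So $f$ is critical and $\nu(f)<t$.

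Conversely, let $f\ne1$ be critical with support $U$ and $\nu(f)<t$. Then $\nu(f)$ is the sum of the numbers $\nu(f_K)$ over the components $K$ of $\G_U$. By Lemma \ref{component}, each component has an odd cycle and $|K|\le\deg f_K=2\nu(f_K)+1$. Thus $\nu(f_K)\ge1$, with equality only for a triangle. This settles the case $t=2$ and the case where $\G_U$ is disconnected. If $\G_U$ is connected and $|U|\le4$, then it is a triangle or is spanned by a triangle with a pendant edge.

There remains the case $|U|=5$. Here $f$ is squarefree, so $\G_U-j$ has a perfect matching for every $j\in U$. In particular, every vertex has at least two neighbors in $U$. If $\G_U$ has no triangle, its odd cycle is a pentagon. So let $U=\{1,\ldots,5\}$, where $\{1,2,3\}$ is a triangle.

If $4$ and $5$ are adjacent, choose a neighbor of each in the triangle. We obtain two triangles with a common vertex if these neighbors coincide, and a pentagon otherwise. If $4$ and $5$ are not adjacent, each has at least two neighbors in the triangle. Moreover, every vertex of the triangle is adjacent to $4$ or $5$, as one sees by deleting another vertex of the triangle and taking a perfect matching. So we may assume that $4$ is adjacent to $1,2$ and that $5$ is adjacent to $2,3$. Then $1,4,2,5,3$ is a pentagon.
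\end{proof}

\begin{cor}\cite[Corollary 3.6]{HLT}
Let $F$ be a cover. Then $P_F$ is associated to $I^t$ for all $t\gg0$ if and only if $F$ is minimal among the covers containing $N[U]$ for a possibly empty set $U$ such that each component of $\G_U$ has an odd cycle.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{critical} and Lemma \ref{component}(ii). Conversely, each component of $\G_U$ has a closed walk $i_1,\ldots,i_{2s+1},i_1$ of odd length through all its vertices. Removing any one factor from $x_{i_1}\cdots x_{i_{2s+1}}$ leaves a product of edges. Hence the product of these monomials over all components is critical with support $U$, and Proposition \ref{critical} applies.
\end{proof}

\begin{cor}\cite[Corollary 2.7]{HLT}
Every monomial in $\widetilde{I^t}\setminus I^t$ has degree at most $3(t-1)$.
\end{cor}

\begin{proof}
Since $\widetilde{I^t}/I^t$ has finite length, we may take such a monomial $f$ of largest degree. It is a socle monomial on $V$ with $\nu(f)=t-1$. By \eqref{neighbor}, each component of $\G_{D(f)}$ has an edge. Choosing one edge in each shows that there are at most $\nu(f)$ components. By Lemma \ref{component}(i), a remainder of $f$ has degree at most $\nu(f)$. Hence $\deg f\le3\nu(f)$.
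\end{proof}

\end{document}
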